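\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Gl}{\mathfrak{gl}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
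\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{graph}}

\begin{document}

\title[Belavin--Drinfeld classification of super $r$-matrices]
{A Belavin--Drinfeld classification of super $r$-matrices via operator forms and parity reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper classifies the factorizable solutions of the super classical Yang--Baxter equation in all basic classical Lie superalgebras and in $\mathfrak{gl}(m|n)$. First, the operator form of the equation and a parity reversal reduce the even part of a solution to an ordinary Belavin--Drinfeld datum. Next, the odd part is shown to be confined to a pair of subspaces from an explicit list, built from parabolic subalgebras and from exterior algebras on at most four generators. Thus the solutions are obtained from points of products of classical Grassmannians, subject to a transversality condition. Finally, the classification is written out for $\mathfrak{sl}(2|1)$, and solutions are attached to the Cartan type subalgebras $W(3)\subset\mathfrak{sl}(3|4)$ and $W(4)\subset\mathfrak{osp}(8|8)$.
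\end{abstract}

\subjclass[2020]{17B38, 17B62, 17B20, 16T25}

\keywords{Lie superalgebra; super classical Yang--Baxter equation; super $r$-matrix; Rota--Baxter operator; Belavin--Drinfeld triple; Lagrangian subalgebra}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the Belavin--Drinfeld classification of $r$-matrices from simple Lie algebras to basic classical Lie superalgebras. A parity reversal accounts for the even part of a super $r$-matrix, and a structure theorem for certain coisotropic subspaces accounts for the odd part.

\subsection{The CYBE and the Belavin--Drinfeld theorem}
The classical Yang--Baxter equation (CYBE) for a tensor $r\in\G\otimes\G$ is
\begin{equation}\label{eq:cybe}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.
\end{equation}
In a simple Lie algebra $\G$, the skew-symmetric solutions correspond to quasi-Frobenius subalgebras, and no list of them is expected. The solutions whose symmetrization is the Casimir tensor are called factorizable. Belavin and Drinfeld~\cite{BD} classified them by an isometry between two subdiagrams of the Dynkin diagram, together with a continuous parameter in the Cartan subalgebra. Their proof replaces $r$ by a linear operator, a point of view developed in~\cite{STS,Ku}. Delorme~\cite{De}, extending Karolinsky's description of Lagrangian subalgebras, generalized the classification to reductive Lie algebras.

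\subsection{The super CYBE and the missing solutions}
With supercommutators in Eq.~\eqref{eq:cybe} one obtains the super CYBE, whose study for simple Lie superalgebras goes back to Leites and Serganova~\cite{LSe}. Karaali~\cite{Ka1} constructed solutions from triples of Belavin--Drinfeld type. She then found a solution in $\Sl(2|1)$ that this construction does not give~\cite{Ka2}. Other solutions come from the Manin triples of Olshanski~\cite{Ol} and of Leites and Shapovalov~\cite{LSh}, which involve the queer and periplectic Lie superalgebras.

So the literal analogue of the Belavin--Drinfeld theorem is false, and the problem is to find what replaces it. Complete lists have been computed for $\osp(1|2)$, $\osp(2|2)\cong\Sl(2|1)$ and $\Gl(1|1)$~\cite{JS,Ju,ER}. We know of no earlier classification that covers the series $\Sl(m|n)$ or the series $\osp(m|2n)$.

\subsection{The classification by parity reversal and frames}
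We solve this problem for every basic classical Lie superalgebra. Our use of parity reversal for the even part is suggested by the work of Bai, Guo and Zhang~\cite{BGZ}, who pass from a super $r$-matrix to its operator form and then reverse the parity of a representation, an operation that is not visible on the tensor itself. They use it to relate even skew-supersymmetric solutions to odd supersymmetric ones. We work with the graph of the operator form of a factorizable solution.

This graph is a Lagrangian subalgebra of the double of $\G$. Since the parity reverse $V\mapsto sV$ changes the sign of the supertrace, the double of $\Gl(V)$ is $\Gl(V)\oplus\Gl(sV)$. Regrouping its even part according to the parities in $V\oplus sV$ replaces the supertrace by the trace, and the Belavin--Drinfeld theorem applies. The resulting triple may match roots of $\Gl(V_\ev)$ with roots of $\Gl(V_\od)$, although these have opposite square lengths in $\G$.

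The main work concerns the odd part of the graph. It is a Lagrangian subspace stable under a non-reductive Lie algebra. We show that its two projections lie in subspaces of $\G_\od$ from an explicit list, which we call \textbf{frames}. Besides the odd parts of parabolic subalgebras, the list contains subspaces built from exterior algebras on at most four generators. Once the frames are chosen, only a Lagrangian submodule of a semisimple module remains to be chosen. In summary, the solutions are given by
\[
\left(\begin{array}{c}\text{Belavin--Drinfeld pair}\\ \text{after parity reversal}\end{array},\quad
\text{two frames},\quad
\begin{array}{c}\text{point of a product}\\ \text{of Grassmannians}\end{array}\right).
\]
The data are subject to a transversality condition, which is the non-vanishing of a determinant. We leave this condition in linear algebraic form and do not translate it into a condition on diagrams.

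\subsection{Layout of the paper}
In Section~\ref{sec:even}, we pass to operator forms (Proposition~\ref{pp:op}) and determine the even parts of factorizable super $r$-matrices (Proposition~\ref{pp:even}).

In Section~\ref{sec:frames}, we construct the frames and prove that they contain all the subspaces that can occur as projections of an odd part (Theorem~\ref{thm:frame}).

In Section~\ref{sec:class}, we obtain the classification (Theorem~\ref{thm:main}) and apply it to $\Sl(2|1)$. We then show that the frames of parabolic type do not suffice (Example~\ref{ex:cartan}).

\smallskip
\noindent{\bf Conventions:} All spaces are finite-dimensional over $\C$. The Lie superalgebra $\G$ belongs to one of the following cases~\cite{Kac}, with $m,n\geq1$:
\begin{itemize}
\item the \emph{linear} case: $\Gl(m|n)$, $\Sl(m|n)$ with $m\neq n$, or $\psl(n|n)$ with $n\geq2$;
\item the \emph{orthosymplectic} case: $\osp(m|2n)$;
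\item the \emph{exceptional} case: $D(2,1;\alpha)$, $G(3)$ or $F(4)$.
\end{itemize}
We fix an even non-degenerate supersymmetric invariant form $(\,,)$ on $\G$. In the first two cases it comes from the supertrace on the defining superspace $V=V_\ev\oplus V_\od$. A graded subspace $U$ is {\bf coisotropic} if $U^\perp\subseteq U$ and {\bf Lagrangian} if $U^\perp=U$. For subspaces of $\G_\ev$ or $\G_\od$, orthogonals are taken in $\G_\ev$ or $\G_\od$. We fix a Cartan subalgebra $\fh$ of $\G_\ev$. Conjugacy refers to the group generated by $\exp(\ad\,\G_\ev)$, and $H=\exp(\ad\,\fh)$ is its maximal torus.

\section{Factorizable super $r$-matrices and their even parts}\label{sec:even}

In this section, we separate the super CYBE into a condition on the even part of a solution and a stability condition on its odd part. We then solve the first condition.

\subsection{Operator forms and Lagrangian subalgebras}
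The {\bf operator form} of an even tensor $r=\sum_i a_i\otimes b_i\in\G\otimes\G$ is the even map $R(x)=\sum_i a_i(b_i,x)$. Let $\Omega$ be the tensor whose operator form is $\id$, and let $\sigma(a\otimes b)=(-1)^{|a||b|}b\otimes a$.

\begin{defn}
A {\bf factorizable super $r$-matrix} is an even solution $r$ of the super CYBE such that $r+\sigma(r)=\Omega$.
\end{defn}

If $\G$ is simple, every even solution for which $r+\sigma(r)$ is invariant and non-zero is a multiple of a factorizable one.

Let $\overline\G$ denote $\G$ with the opposite form. The {\bf double} of $\G$ is $\fd=\G\oplus\overline\G$. We call the two summands its $+$ side and its $-$ side. The assignment
\[
R\longmapsto \fl_R:=\{(Rx,Rx-x)\mid x\in\G\}
\]
is a bijection from even operators to graded complements of the diagonal in $\fd$. Its inverse is given by
\begin{equation}\label{eq:R}
R(x-y)=x,\qquad\forall (x,y)\in\fl_R.
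\end{equation}
The following equivalence is standard; compare~\cite{BD,STS,Ka1}.

\begin{prop}\label{pp:op}
For an even tensor $r$ with operator form $R$, the following statements are equivalent:
\begin{enumerate}
\item $r$ is a factorizable super $r$-matrix;
\item $R+R^*=\id$, and $R$ is a Rota--Baxter operator of weight $-1$, that is,
\begin{equation}\label{eq:rb}
[Rx,Ry]=R\big([Rx,y]+[x,Ry]-[x,y]\big),\qquad\forall x,y\in\G;
\end{equation}
\item $\fl_R$ is a Lagrangian subalgebra of $\fd$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator form of $\sigma(r)$ is the adjoint $R^*$. Contracting the last two factors of the left-hand side of Eq.~\eqref{eq:cybe} with homogeneous $x,y$ gives, up to an overall sign,
$[Rx,Ry]-R[x,Ry]+R[R^*x,y]$. Hence (1) and (2) are equivalent.

The pairing of $(Rx,Rx-x)$ with $(Ry,Ry-y)$ is $(Rx,y)+(x,Ry)-(x,y)$. The two components of their bracket differ by $[Rx,y]+[x,Ry]-[x,y]$. By Eq.~\eqref{eq:R}, (2) and (3) are equivalent.
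\end{proof}

The bracket of two odd elements imposes no further condition.

\begin{lemma}\label{lem:linear}
A Lagrangian subspace $\fl$ of $\fd$, or of $\G$, is a subalgebra if and only if $[\fl_\ev,\fl]\subseteq\fl$.
\end{lemma}

\begin{proof}
If $[\fl_\ev,\fl]\subseteq\fl$, then $(\fl_\ev,[\fl_\od,\fl_\od])=([\fl_\ev,\fl_\od],\fl_\od)=0$. So $[\fl_\od,\fl_\od]\subseteq\fl_\ev^\perp=\fl_\ev$. The converse is clear.
\end{proof}

\subsection{Parity reversal and the even part}\label{ss:even}
We recall the classification for Lie algebras. Let $\fa$ be a reductive Lie algebra with a non-degenerate invariant symmetric form, a Cartan subalgebra $\fh$ and a set $\Pi$ of simple roots. For each positive root $\alpha$, fix root vectors $e_\alpha,f_\alpha$ of weights $\alpha,-\alpha$ with $(e_\alpha,f_\alpha)=1$, and put $h_\alpha=[e_\alpha,f_\alpha]$.

A {\bf Belavin--Drinfeld pair} $(\tau,\ft)$ consists of
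\begin{itemize}
\item an isometric bijection $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Pi$, such that each $\alpha\in\Gamma_1$ is sent outside $\Gamma_1$ by some power of $\tau$;
\item a Lagrangian complement $\ft$ of the diagonal in $\fh\oplus\overline\fh$ that contains $(h_\alpha,h_{\tau\alpha})$ for all $\alpha\in\Gamma_1$.
\end{itemize}
Let $\theta$ be the isomorphism of semisimple subalgebras given by $e_\alpha\mapsto e_{\tau\alpha}$ and $f_\alpha\mapsto f_{\tau\alpha}$ for $\alpha\in\Gamma_1$. Let $\fn_1$ be spanned by the $e_\alpha$ with $\alpha\notin\mathbb Z\Gamma_1$, and $\fn_2$ by the $f_\alpha$ with $\alpha\notin\mathbb Z\Gamma_2$. Set
\[
\fl(\tau,\ft):=(\fn_1\oplus\fn_2)+\gr(\theta)+\ft\ \subseteq\ \fa\oplus\overline\fa .
\]

\begin{theorem}[\cite{BD,De}]\label{thm:BD}
Suppose that $(\alpha,\alpha)\neq-(\beta,\beta)$ for all roots $\alpha,\beta$ of $\fa$. Up to inner automorphisms of $\fa$, the Lagrangian subalgebras of $\fa\oplus\overline\fa$ complementary to the diagonal are exactly the $\fl(\tau,\ft)$.
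\end{theorem}

For simple $\fa$ this is the theorem of Belavin and Drinfeld. In general it is the case of Delorme's classification of Manin triples in which one of the two subalgebras is the diagonal.

The hypothesis on lengths fails for $\G_\ev$ in general. Let $\G''$ be the ideal $\Sl(V_\od)$, $\mathfrak{sp}(V_\od)$ or $0$ of $\G_\ev$ in the linear, orthosymplectic or exceptional case respectively. Let $\G'$ be its orthogonal complement. Denote by $\G_\ev^s$ the Lie algebra $\G_\ev$ with the sign of the form changed on $\G''$. This is the form obtained by letting $\G''$ act on the parity reverse $sV_\od$ in place of $V_\od$.

The Lie algebra $\G_\ev^s$ satisfies the hypothesis of Theorem~\ref{thm:BD}. In the first two cases all square lengths are now positive. For $G(3)$ they are proportional to $2,6,-8$, and for $F(4)$ to $1,2,-3$. For $D(2,1;\alpha)$ they are three non-zero numbers with sum zero.

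For $x',y'\in\G'$ and $x'',y''\in\G''$, define
\[
\kappa:\G_\ev^s\oplus\overline{\G_\ev^s}\longrightarrow\fd_\ev,\qquad
(x'+x'',\,y'+y'')\longmapsto(x'+y'',\,y'+x'').
\]

\begin{prop}\label{pp:even}
The Lagrangian subalgebras of $\fd_\ev$ complementary to the diagonal are exactly the conjugates of the $\kappa(\fl(\tau,\ft))$, where $(\tau,\ft)$ is a Belavin--Drinfeld pair of $\G_\ev^s$. Distinct pairs give non-conjugate subalgebras. The stabilizer of $\kappa(\fl(\tau,\ft))$ is
\[
H_\tau:=\{g\in H\mid \alpha(g)=(\tau\alpha)(g),\ \forall\alpha\in\Gamma_1\}.
\]
\end{prop}

\begin{proof}
The map $\kappa$ is an isometric isomorphism of Lie algebras. It preserves the diagonal and commutes with conjugation. So the first statement follows from Theorem~\ref{thm:BD}.

The tensor corresponding to $\fl(\tau,\ft)$ is the sum of $\sum_{\alpha>0}e_\alpha\otimes f_\alpha$, an element of $\fh\otimes\fh$, and multiples of $e_\beta\wedge f_\alpha$ with $\alpha\neq\beta$ of equal height. Its image under the bracket is $\sum_{\alpha>0}h_\alpha$, a regular element that does not depend on the pair. An inner automorphism sending $\fl(\tau,\ft)$ to $\fl(\tau',\ft')$ fixes this element and hence lies in $H$. Finally, $g\in H$ fixes $\ft$ and multiplies $\theta(e_\alpha)$ by $(\tau\alpha)(g)/\alpha(g)$. The remaining statements follow.
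\end{proof}

We record what this subalgebra looks like from one side of $\fd$.

\begin{defn}
A {\bf linked parabolic} $(\fp,\fk)$ consists of a parabolic subalgebra $\fp=\fm\oplus\fn$ of $\G_\ev$, with Levi subalgebra $\fm\supseteq\fh$ and nilradical $\fn$, and a subalgebra $\fk\subseteq[\fm,\fm]$ of the following form. Choose some disjoint pairs of simple ideals of $\fm$, each with one member in $\G'$ and one in $\G''$. In $[\fm,\fm]$, replace each pair by the graph of an isomorphism between its members that changes the sign of the form.
\end{defn}

For a Belavin--Drinfeld pair of $\G^s_\ev$, we have
\begin{equation}\label{eq:l0}
\kappa(\fl(\tau,\ft))=\fc\ltimes(\fn^+\oplus\fn^-),\qquad \fc:=\kappa(\gr(\theta)+\ft),
\end{equation}
where $\fn^+=(\fn_1\cap\G')\oplus(\fn_2\cap\G'')$ and $\fn^-=(\fn_2\cap\G')\oplus(\fn_1\cap\G'')$. Let $\fp^\pm$ be the parabolic subalgebra with nilradical $\fn^\pm$, and let $\fk^\pm$ be the projection of $\kappa(\gr(\theta))$ to the side $\pm$. Then $(\fp^\pm,\fk^\pm)$ are linked parabolics. Indeed, a component of $\Gamma_1$ and its image under $\tau$ land on the same side exactly when one belongs to $\G'$ and the other to $\G''$.

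The Lie algebra $\fc$ is reductive with center in $\fh\oplus\fh$, so it acts semisimply on $\fd_\od$.

\section{Frames in the odd part}\label{sec:frames}

In this section, we fix a linked parabolic $(\fp,\fk)$ and study the subspaces of $\G_\od$ that are compatible with it. We first construct some of them, and then prove that these contain all the others.

\begin{defn}
A subspace $U\subseteq\G_\od$ is {\bf admissible} if it is coisotropic, stable under $\fk\ltimes\fn$, and satisfies $(U,[\fn,U])=0$.
\end{defn}

Since $\fn^\perp=\fp$, the last condition is equivalent to $[U,U]\subseteq\fp$. It also says that $\fn$ acts trivially on the symplectic space $M(U):=U/U^\perp$.

\subsection{The construction of frames}\label{ss:constr}
In the exceptional case, a {\bf frame} is an admissible subspace spanned by root vectors. Thus it is given by a set $\Sigma$ of odd roots such that $\Sigma\cup-\Sigma$ contains all odd roots and $\fp\oplus\bigoplus_{\alpha\in\Sigma}\G_\alpha$ is a subalgebra.

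Now consider the other two cases. In the linear case, admissibility depends only on the action of $\fk\ltimes\fn$ on $\G_\od=\Gl(V)_\od$. So in this section we may work in $\Gl(V)$. Then $\fp$ is the stabilizer of two flags
\[
F_i=A_1\oplus\cdots\oplus A_i\subseteq V_\ev\quad(0\leq i\leq a),\qquad
G_j=B_1\oplus\cdots\oplus B_j\subseteq V_\od\quad(0\leq j\leq b).
\]
The non-zero $\fm$-stable spaces $A_i,B_j$ are called {\bf blocks}. For a linear map $Z$ between sums of blocks, $Z_{ki}$ denotes its component from the $i$-th block to the $k$-th.

In the orthosymplectic case, $F_i^\perp=F_{a-i}$ and $G_j^\perp=G_{b-j}$. If $a$ or $b$ is odd, there is a non-degenerate {\bf middle block}. If $a$ is even, we assume that $\dim A_{a/2}\geq2$. This is no restriction, since two innermost lines can be merged into a middle block without changing $\fp$.

Two blocks of opposite parity are {\bf linked} if some simple ideal of $\fk$ acts non-trivially on both. We use the following properties of blocks.
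\begin{enumerate}
\item[(B1)] Each block is a simple $\fk$-module, except for an orthogonal middle block of dimension $2$. On a non-middle block $C$, the image of $\fk$ is $\Sl(C)$.
\item[(B2)] For $i\geq2$, the maps $e_{i-1,i}:A_i\to A_{i-1}$ with $e\in\fn$ have no common kernel, and their images span $A_{i-1}$. The same holds for the $B_j$.
\item[(B3)] In each parity, a simple ideal of $\fk$ acts non-trivially on at most one block, or on one pair of blocks dual under the orthosymplectic form. If two simple blocks $C,C'$ of opposite parity are not linked, then $\Hom(C,C')$ is simple.
\item[(B4)] If a middle block $Z$ is linked to $C$, then $Z$ is orthogonal. Either $\dim C=4$ and $Z\cong\Lambda^2C$, or $\dim C=2$ and $Z\cong C'\otimes C$, where $C'$ is the standard module of another ideal $\Sl_2$ of $\fk$.
\end{enumerate}
The first three follow from the block description of $\fp$. For (B4), normalize the square lengths of roots, up to sign, to be $2,1$ for $\mathfrak{so}(V_\ev)$ and $2,4$ for $\mathfrak{sp}(V_\od)$. Only ideals of type $A$ with square length $2$ can then be matched. Such ideals act on a middle block only through $\mathfrak{so}_6$ or $\mathfrak{so}_4$.

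By (B1) and (B2), the only subspaces of $V_\od$ stable under $\fk\ltimes\fn$ are the $G_j$. Those of $V_\ev$ are the $F_i$, unless $V_\ev$ has a middle block of dimension $2$.

Choose a flag of $\fp$-stable graded subspaces
\begin{equation}\label{eq:flag}
0=S_0\subset S_1\subset\cdots\subset S_l\subseteq V,
\end{equation}
with $S_l=V$ in the linear case and $S_l$ isotropic in the orthosymplectic case. Its stabilizer $P$ has a nilradical $N$ and a Levi subalgebra containing $\fh$. The {\bf factors} of this Levi subalgebra are the $\Gl(S_i/S_{i-1})$ and, in the orthosymplectic case, also $\osp(S_l^\perp/S_l)$.

We have $N_\ev\subseteq\fp\subseteq P_\ev$, so $\fp$ induces a parabolic subalgebra in the even part of each factor. Its blocks are blocks of $\fp$, or an isotropic line in a two-dimensional orthogonal middle block. Properties (B1)--(B4) hold in each factor.

\begin{defn}\label{de:frame}
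Let $\ff$ be a factor and $V_\ff$ its defining superspace.
\begin{enumerate}
\item The factor is {\bf plain} if $V_\ff$ has at most one block of each parity. In this case put $\cF_\ff=\ff_\od$.
\item An {\bf exterior structure} on $\ff$ is an isomorphism of graded $\fk$-modules
\[
V_\ff\cong\bigoplus_{t\in I}\Lambda^tE\otimes W
\]
with $E,I,W$ as in Table~\ref{tab}, where $\Lambda^tE$ is the usual exterior power and has parity $t$. We require that the blocks of each parity, in their order, be the non-zero components of that parity of the $\Lambda^tE\otimes W$, in increasing order of $t$. We also require that exterior multiplication embed $E$ in $\ff_\od$. The degree $t$ induces a grading $\ff=\bigoplus_d\ff(d)$, and we put
\begin{equation}\label{eq:ext}
\cF_\ff=E\ \oplus\ \{x\in\ff(0)_\od\mid[E,x]=0\}\ \oplus\ \ff(<0)_\od .
\end{equation}
\end{enumerate}
A {\bf frame} is a subspace $\cF=N_\od\oplus\bigoplus_\ff\cF_\ff$ obtained from a flag~\eqref{eq:flag} in which every factor is plain or has been given an exterior structure.
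\end{defn}

\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
\dim E& I&\dim W&\ff\\ \hline
1&[0,1]&p|q,\ \ p,q\geq1&\Gl(p+q|p+q)\\
2&[0,2]&1|0\text{ or }0|1&\Gl(2|2)\\
3&[0,2],\ [1,3]&1|0\text{ or }0|1&\Gl(4|3)\text{ or }\Gl(3|4)\\
3&[0,3]&1|0\text{ or }0|1&\Gl(4|4)\\ \hline
1&[0,1]&p|p,\ \ p\geq2&\osp(2p|2p)\\
2&[0,2]&0|2&\osp(4|4)\\
4&[1,3]&1|0&\osp(6|8)\\
4&[0,4]&1|0&\osp(8|8)
\end{array}
\]
\caption{The exterior structures}\label{tab}
\end{table}

There are finitely many flags~\eqref{eq:flag}. By Schur's lemma, each of them gives finitely many families of frames, parametrized by non-zero scalars.

\begin{prop}\label{pp:frame}
A frame $\cF$ as in Definition~\ref{de:frame} is admissible. The space $M(\cF)$ is the direct sum of the spaces $\ff_\od$ for the plain factors and $E\oplus E^*$ for the other factors.
\end{prop}

\begin{proof}
Since $N$ is an ideal of $P$ and $P_\od^\perp=N_\od$, it suffices to consider one factor. The plain case is clear.

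For an exterior structure, the induced parabolic is $\ff(\leq0)_\ev$, with nilradical $\ff(<0)_\ev$. As $[E,E]=0$, Eq.~\eqref{eq:ext} gives $[\cF_\ff,\cF_\ff]\subseteq\ff(\leq0)_\ev$. By invariance of the form,
\[
\cF_\ff^\perp=[E,\ff(-1)_\ev]\oplus\big(E^\perp\cap\ff(-1)_\od\big)\oplus\ff(<-1)_\od .
\]
We claim that $[E,\ff(-1)_\ev]$ equals the middle summand in Eq.~\eqref{eq:ext}. If $\dim E>1$, both spaces are zero. If $E=\C D$, then $(V_\ff,D)$ is an acyclic complex. So are $(\Gl(V_\ff),\ad D)$ and its direct summand $(\ff,\ad D)$, which proves the claim.

The claim shows that $\cF_\ff$ is coisotropic and stable under $\ff(<0)_\ev$, and that $\cF_\ff/\cF_\ff^\perp\cong E\oplus E^*$. Stability under $\fk$ holds by construction.
\end{proof}

The following theorem is the main step of the classification.

\begin{theorem}\label{thm:frame}
Every admissible subspace $U$ is contained in a frame. The frame can be chosen stable under every element of $\fh$ that stabilizes $U$.
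\end{theorem}

The proof occupies the next two subsections.

\subsection{The linear and orthosymplectic cases}
Choose a maximal flag~\eqref{eq:flag} whose members are also stable under $U$. Then $U\subseteq P_\od$. It suffices to show that the image of $U$ in each factor $\ff$ lies in some $\cF_\ff$.

We therefore replace $V$ by $V_\ff$, and $U,\fp,\fk$ by their images in $\ff$. Now $U$ is stable under $\fk\ltimes\fn$, we have $[U,U]\subseteq\fp$, and the following holds.
\begin{itemize}
\item[($*$)] If $\ff$ is linear, no graded subspace other than $0$ and $V$ is stable under both $\fp$ and $U$. If $\ff$ is orthosymplectic, no non-zero isotropic graded subspace is.
\end{itemize}
If $a,b\leq1$, the factor is plain. So assume $\max(a,b)\geq2$. Then $U\neq0$, since otherwise $F_1$ or $G_1$ would contradict ($*$). In particular, $a,b\geq1$.

Write $x\in U$ as $(X,Y)$, with $X:V_\od\to V_\ev$ and $Y:V_\ev\to V_\od$, and similarly $x'=(X',Y')$. In the orthosymplectic case, $Y$ is adjoint to $X$ up to sign. The spans $UF_i$ and $UG_j$ are stable under $\fk\ltimes\fn$. We put $F_i=V_\ev$ for $i>a$ and $G_j=V_\od$ for $j>b$.

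\begin{lemma}\label{lem:depth}
We have $U(UF_i)\subseteq F_{i+1}$ and $U(UG_j)\subseteq G_{j+1}$.
\end{lemma}

\begin{proof}
Let $Z=X'Y$, and let $e\in\fn$ act by zero on $V_\od$. The elements $[x,x']$ and $[x,[e,x']]$ of $\fp$ act on $V_\ev$ as $XY'+Z$ and $eZ-XY'e$. Hence
\[
eZ+Ze=(eZ-XY'e)+(XY'+Z)e
\]
preserves the flag $(F_i)$.

Suppose that $d:=\max\{k-i\mid Z_{ki}\neq0\}$ is at least $2$. Take the least $i$ with $Z_{i+d,i}\neq0$. Then
\[
0=(eZ+Ze)_{i+d-1,i}=e_{i+d-1,i+d}\,Z_{i+d,i}
\]
for all $e$, contrary to (B2). This proves the first inclusion, and the second is proved in the same way.
\end{proof}

\begin{lemma}\label{lem:so2}
If $\ff$ is orthosymplectic, then $V_\ev$ has no middle block of dimension $2$.
\end{lemma}

\begin{proof}
Suppose that $A_c$ is such a block, so that $F_c=F_{c-1}^\perp$. Let $j=\lfloor b/2\rfloor$, so that $G_j\subseteq G_j^\perp\subseteq G_{j+1}$. By adjointness, the inclusions
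\begin{equation}\label{eq:so2}
UF_{c-1}\subseteq G_j,\qquad UG_j^\perp\subseteq F_c
\end{equation}
are equivalent. If the first failed, then $UF_{c-1}\supseteq G_{j+1}\supseteq G_j^\perp$, and Lemma~\ref{lem:depth} would give the second. So both hold.

For $x\in U$ we have $YX(G_j)\subseteq G_j$, because $[x,x]\in\fp$. Hence $X(G_j)$ is isotropic, and its image in $A_c$ lies in one of the two isotropic lines. A vector space is not the union of two proper subspaces. So there is one isotropic line $\ell\subset A_c$ with $UG_j\subseteq F_{c-1}\oplus\ell$.

If $UG_j\subseteq F_{c-1}$, then $F_{c-1}\oplus G_j$ contradicts ($*$); it is non-zero because $\max(a,b)\geq2$. Otherwise $F_{c-1}+X(G_j)=F_{c-1}\oplus\ell$ for generic $x$. For such $x$, and hence for all $x$, we get $Y(F_{c-1}\oplus\ell)\subseteq G_j$. Then $F_{c-1}\oplus\ell\oplus G_j$ contradicts ($*$).
\end{proof}

Thus all blocks are simple $\fk$-modules. Moreover, no $F_i\oplus G_j$ other than $0$ and $V$ is $U$-stable. For linear $\ff$ this is ($*$). For orthosymplectic $\ff$, a stable $S=F_i\oplus G_j$ has $S\cap S^\perp=0$ by ($*$), so it is $0$, $V_\ev$, $V_\od$ or $V$. The spaces $V_\ev$ and $V_\od$ are not stable, because $U\neq0$ and $X,Y$ are adjoint.

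\begin{lemma}\label{lem:shape}
One of the following holds.
\begin{enumerate}
\item We have $a=b=2$, and neither $X_{21}$ nor $Y_{21}$ vanishes identically on $U$.
\item We have $k:=a+b\geq3$, and the blocks form a sequence $C_1,\dots,C_k$ equal to $A_1,B_1,A_2,\dots$ or to $B_1,A_1,B_2,\dots$. Each $x\in U$ maps $C_t$ into $\bigoplus_{t'\leq t+1}C_{t'}$. None of the components $u_t(x):C_t\to C_{t+1}$ vanishes identically on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define non-decreasing functions by $UF_i=G_{\varphi(i)}$ and $UG_j=F_{\psi(j)}$. The subspace $F_i\oplus G_{\varphi(i)}$ is stable whenever $\psi\varphi(i)\leq i$, and symmetrically. With Lemma~\ref{lem:depth}, this gives $\varphi(a)=b$, $\psi(b)=a$ and
\[
\psi\varphi(i)=\min(i+1,a),\qquad\varphi\psi(j)=\min(j+1,b),\qquad\forall i,j\geq1.
\]
In particular, $\varphi(1),\psi(1)\geq1$.

Suppose that $\varphi(1),\psi(1)\geq2$. Then $\varphi(2)\leq\varphi\psi(1)\leq2$, and likewise $\psi(2)\leq2$. So $F_2\oplus G_2$ is stable, and (1) holds.

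Otherwise, by symmetry, we may assume $\varphi(1)=1$. For $1\leq i<a$ we have $\varphi(i+1)=\varphi\psi\varphi(i)=\min(\varphi(i)+1,b)$. Hence $\varphi(i)=\min(i,b)$, and $b\leq a$. It follows that $\psi(j)=\psi\varphi(j)=\min(j+1,a)$, and $a\leq b+1$. This is (2).
\end{proof}

\begin{lemma}\label{lem:square}
In case {\rm(1)} of Lemma~\ref{lem:shape}, we have $U\subseteq\cF_\ff$ for an exterior structure with $\dim E=1$.
\end{lemma}

\begin{proof}
Give $A_1\oplus B_1$ degree $0$ and $A_2\oplus B_2$ degree $1$. Let $E$ be the projection of $U$ to $\ff(1)$. If $f\in\fn$ is a map $B_2\to B_1$, then $[x,[f,x']]\in\fp$ gives
\begin{equation}\label{eq:sq}
X_{21}fY'_{21}=X'_{21}fY_{21}.
\end{equation}

For linear $\ff$, the map $f$ is arbitrary. So $X_{21}\otimes Y'_{21}=X'_{21}\otimes Y_{21}$. Choosing $x'$ with $X'_{21}\neq0$ and $Y'_{21}\neq0$ shows that $\dim E=1$.

For orthosymplectic $\ff$, take $f=v\,(v,\cdot)$ with $v\in B_1$. Then Eq.~\eqref{eq:sq} says that $X_{21}v\wedge X'_{21}v=0$ for all $v$. If all the non-zero $X_{21}$ had rank one, they would have the same image. This is impossible, since their images span $A_2$ and $\dim A_2\geq2$. So some $X'_{21}$ has rank at least $2$. The coordinates of $X'_{21}v$ are then coprime linear forms in $v$, which forces every $X_{21}$ to be a scalar multiple of $X'_{21}$. Again $\dim E=1$.

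Write $E=\C D$. The semisimple algebra $\fk$ annihilates $D$. By Schur's lemma, $D$ maps $W:=A_1\oplus B_1$ isomorphically onto $B_2\oplus A_2$. This is an exterior structure from the first or fifth row of Table~\ref{tab}.

Finally, write $x=\lambda(x)D+x_0+x_{-1}$ by degrees. The degree one part of $[x,x]$ is $2\lambda(x)[D,x_0]$, and it vanishes. So $[D,x_0]=0$ for generic $x$, and hence for all $x\in U$.
\end{proof}

\begin{lemma}\label{lem:chain}
In case {\rm(2)} of Lemma~\ref{lem:shape}, we have $U\subseteq\cF_\ff$ for an exterior structure with $\dim E\in\{2,3,4\}$.
\end{lemma}

\begin{proof}
Grade $V$ by the index $t$, and let $E$ be the $\fk$-module formed by the degree one components of the elements of $U$. From $[U,U]\subseteq\fp$ we get
\begin{equation}\label{eq:uu}
u_{t+1}(x)u_t(x')+u_{t+1}(x')u_t(x)=0 .
\end{equation}
The blocks are simple, so the maps $u_t(x')$ have no common kernel and their images span $C_{t+1}$. By Eq.~\eqref{eq:uu}, $u_t(x)=0$ if and only if $u_{t+1}(x)=0$. Thus $E$ embeds in every $\Hom(C_t,C_{t+1})$. Since $u_{t}(x)u_{t-1}(x)=0$ with both factors non-zero for generic $x$, we also have
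\begin{equation}\label{eq:inner}
\dim C_t\geq2,\qquad 1<t<k .
\end{equation}

\emph{Suppose that $\ff$ is linear.} Let $C,C',C''$ be consecutive blocks. If $C$ is not linked to $C'$, then $E\cong\Hom(C,C')$ by (B3). The ideal acting as $\Sl(C)$ acts trivially on $\Hom(C',C'')$, and hence on $E$. So $\dim C=1$ and $E\cong C'$. Similarly, if $C''$ is not linked to $C'$, then $\dim C''=1$ and $E\cong C'^*$. At most one of $C,C''$ is linked to $C'$, which leaves three possibilities.
\begin{itemize}
\item Neither is linked. Then $C'\cong C'^*$, so the dimensions are $(1,2,1)$.
\item Only $C''$ is linked. Then $C''$ is isomorphic to $C'$ or $C'^*$, and $C'$ embeds in $C'^*\otimes C''$. It does not embed in $\C\oplus\Sl(C')$. It embeds in $S^2C'^*\oplus\Lambda^2C'^*$ only when $\dim C'=3$. So the dimensions are $(1,3,3)$, and $C''\cong\Lambda^2E$.
\item Only $C$ is linked. Dually, the dimensions are $(3,3,1)$, with $C\cong E$ and $C'\cong\Lambda^2E$.
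\end{itemize}
By Eq.~\eqref{eq:inner}, the only longer sequence is $(1,3,3,1)$. These are the second, third and fourth rows of Table~\ref{tab}.

\emph{Suppose that $\ff$ is orthosymplectic.} If $a=b$, then one of the conditions $UF_i\subseteq G_i$ and $UG_i\subseteq F_i$ holds for all $i$. By adjointness both hold, and $F_1\oplus G_1$ is stable, a contradiction. So $k$ is odd, and the grading of $V$ induces a grading of $\ff$.

The three central terms of the sequence are $C,Z,C^*$, with $Z$ a middle block. By Eq.~\eqref{eq:uu}, every element of $E\subseteq\Hom(C,Z)$ has isotropic image. If $C$ and $Z$ were not linked, then $E=\Hom(C,Z)$. This would force $Z$ to be symplectic and $\dim C=1$, contrary to our convention on $A_{a/2}$. So (B4) applies, and there are two possibilities.
\begin{itemize}
\item We have $Z=C'\otimes C$ and $\Hom(C,Z)=C'\oplus(C'\otimes\Sl(C))$. Let $c_1,c_2$ be a basis of $C'$, and let $e,f$ be opposite root vectors of $\Sl(C)$. The image of $c_1\otimes e+c_2\otimes f$ is not isotropic. Hence $E=C'$.
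\item We have $Z=\Lambda^2C$, and $\Hom(C,Z)$ is the sum of $C$ and the simple kernel of the contraction. For a basis $c_1,\dots,c_4$ of $C$, this kernel contains $c_1^*\otimes(c_2\wedge c_3)+c_2^*\otimes(c_1\wedge c_4)$, whose image is not isotropic. Hence $E\cong C$.
\end{itemize}
If $k\geq5$, let $C^\circ$ be the block preceding $C$. It is not linked to $C$ by (B3), so $E\cong\Hom(C^\circ,C)$. This excludes the first possibility. In the second it forces $\dim C^\circ=1$, and then $k=5$ by Eq.~\eqref{eq:inner}. The dimensions are therefore $(2,4,2)$, $(4,6,4)$ or $(1,4,6,4,1)$. These are the last three rows of Table~\ref{tab}.

In every case, the blocks are isomorphic to the modules $\Lambda^tE\otimes W$ of the table, and $E$ occurs exactly once in each $\Hom(C_t,C_{t+1})$. So each $u_t$ is a non-zero multiple of exterior multiplication. Rescaling the isomorphisms makes all the multiples equal to $1$. We obtain an exterior structure with $U\subseteq E\oplus\ff(<0)_\od=\cF_\ff$.
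\end{proof}

This produces a frame containing $U$. The flag and the gradings are $\fh$-stable, and each $E$ is a projection of $U$. So an element of $\fh$ that stabilizes $U$ stabilizes the frame. Theorem~\ref{thm:frame} is proved in the linear and orthosymplectic cases.

\subsection{The exceptional case}
Here $\fk=[\fm,\fm]$, so $U$ is stable under all root vectors of $\fp$. The {\bf support} of a subspace is the set of weights at which some vector of the subspace has a non-zero component. Let $\cF$ be the sum of the root spaces in the support of $U$. It contains $U$, so it is coisotropic, and it is $\fp$-stable. It remains to show that
\begin{equation}\label{eq:goal}
\text{no sum of two roots in the support of $U$ is the negative of a root of $\fn$.}
\end{equation}

We have $\G_\ev=\fa\oplus\Sl_2$ and $\G_\od=Q\otimes\C^2$. Here $\fa$ is $\mathfrak{so}_4$, $G_2$ or $\mathfrak{so}_7$, and $Q$ is its simple orthogonal module of dimension $4$, $7$ or $8$. The weight spaces $Q_\lambda$ are one-dimensional, and twice a weight is never a root. For weights $\lambda\neq\pm\mu$, the difference $\mu-\lambda$ is a root, and its root vector $e_{\mu-\lambda}$ maps $Q_\lambda$ onto $Q_\mu$.

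Let $\nu_0$ be a real linear function on the weights of $\fa$ that is zero on the roots of $\fm\cap\fa$ and positive on those of $\fn\cap\fa$. Order the weights by a small generic perturbation $\nu$ of $\nu_0$. All $\nu$-positive roots are then roots of $\fp$. Call two weights $\lambda,\mu$ of $Q$ a {\bf bad pair} if $-\lambda-\mu$ is a root of $\fn$. Equivalently, $\lambda\neq\mu$ and $\nu_0(\lambda+\mu)<0$. We write $v_\lambda$ for the coordinates of $v\in Q$ in a weight basis.

\begin{lemma}\label{lem:Q}
Let $Q'\subseteq Q$ be stable under the root vectors of $\fp\cap\fa$.
\begin{enumerate}
\item If $(Q',(\fn\cap\fa)Q')=0$, then the support of $Q'$ contains no bad pair.
\item If $Q'$ is isotropic, then its support does not contain both $\lambda$ and $-\lambda$ for any $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the two lowest weights $\lambda<\mu$ of the support form a bad pair. No other pair in the support has the same sum. So for $v,v'\in Q'$, the number $(v,e_{-\lambda-\mu}v')$ is a fixed non-zero multiple of $v_\lambda v'_\mu-v_\mu v'_\lambda$. Take $v_\lambda\neq0$ and $v'=e_{\mu-\lambda}v$. Then $v'_\lambda=0$ and $v'_\mu\neq0$, a contradiction.

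(2) Suppose that the support contains a set $\{\lambda,-\lambda\}$. Since $(v,v)=0$ for generic $v\in Q'$, it contains a second such set. We may therefore assume that $\pm\lambda$ differ from the lowest weight $\mu$ of the support. For $v_\mu\neq0$, the vectors $e_{\lambda-\mu}v$ and $e_{-\lambda-\mu}v$ of $Q'$ have lowest weights $\lambda$ and $-\lambda$. They are not orthogonal, a contradiction.
\end{proof}

If $\Sl_2\subseteq\fm$, then $U=Q'\otimes\C^2$ for some $Q'$, and \eqref{eq:goal} follows from Lemma~\ref{lem:Q}(1).

Otherwise, choose a weight basis $z_+,z_-$ of $\C^2$ and $e\in\fn\cap\Sl_2$ with $ez_-=z_+$. Write $x\in U$ as $v^+\otimes z_++v^-\otimes z_-$, and let $Q^\pm$ be the space of all the $v^\pm$. The equation $(U,[e,U])=0$ says that $Q^-$ is isotropic. So Lemma~\ref{lem:Q}(2) gives \eqref{eq:goal} for the root of $e$.

Suppose that \eqref{eq:goal} fails for a root of $\fa$. Then there is a bad pair $(\lambda,\mu)$ with $\lambda$ in the support of $Q^+$ and $\mu$ in that of $Q^-$. Choose it with $\nu(\lambda+\mu)$ minimal. The equation $(x,[e_{-\lambda-\mu},x])=0$ reads $(v^+,e_{-\lambda-\mu}v^-)=0$. For generic $x$, the term $v^+_\lambda v^-_\mu$ must cancel. So there is a second such pair $(\lambda',\mu')$ with the same sum.

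We may assume that $\mu<\mu'$ and $\lambda'<\lambda$. By minimality, $(\lambda',\mu)$ is not bad, which forces $\lambda'=\mu$. Then $(\mu,\mu')$ is a bad pair in the support of $Q^-$, contrary to Lemma~\ref{lem:Q}(1). This completes the proof of Theorem~\ref{thm:frame}.

\section{The classification of factorizable super $r$-matrices}\label{sec:class}

We now combine the descriptions of the even and odd parts. We then make the parameters explicit and give examples.

\subsection{Super Belavin--Drinfeld data}
We use the notation of Eq.~\eqref{eq:l0}.

\begin{defn}\label{de:datum}
A {\bf super Belavin--Drinfeld datum} $\mathcal D=(\tau,\ft,\cF^+,\cF^-,L)$ consists of
\begin{enumerate}
\item a Belavin--Drinfeld pair $(\tau,\ft)$ of $\G_\ev^s$;
\item frames $\cF^\pm$ for $(\fp^\pm,\fk^\pm)$ such that $\cF^+\oplus\cF^-\subseteq\fd_\od$ is $\fc$-stable;
\item a $\fc$-stable Lagrangian subspace $L$ of $M:=M(\cF^+)\oplus\overline{M(\cF^-)}$.
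\end{enumerate}
Let $M_\Delta\subseteq M$ be the image of $\{(x,x)\mid x\in\cF^+\cap\cF^-\}$. The datum is {\bf transversal} if
\begin{equation}\label{eq:trans}
\cF^++\cF^-=\G_\od\qquad\text{and}\qquad L\cap M_\Delta=0 .
\end{equation}
We write $\widetilde L$ for the preimage of $L$ in $\cF^+\oplus\cF^-$, and put $\fl_{\mathcal D}=\kappa(\fl(\tau,\ft))\oplus\widetilde L$.
\end{defn}

\begin{theorem}\label{thm:main}
Let $\G$ be $\Gl(m|n)$ or a basic classical Lie superalgebra, as in the Conventions.
\begin{enumerate}
\item For every transversal datum $\mathcal D$, the formula
\[
R(x-y)=x,\qquad\forall(x,y)\in\fl_{\mathcal D},
\]
defines the operator form of a factorizable super $r$-matrix $r_{\mathcal D}$.
\item Every factorizable super $r$-matrix in $\G$ is conjugate to some $r_{\mathcal D}$.
\item The super $r$-matrices $r_{\mathcal D}$ and $r_{\mathcal D'}$ are conjugate if and only if $(\tau,\ft)=(\tau',\ft')$ and $\widetilde L'=g\widetilde L$ for some $g\in H_\tau$.
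\end{enumerate}
\end{theorem}

\begin{proof}
We first note that Eq.~\eqref{eq:trans} holds exactly when $\widetilde L$ meets the diagonal trivially. Indeed, the intersection of $\widetilde L$ with the diagonal maps onto $L\cap M_\Delta$. The kernel is isomorphic to $(\cF^+)^\perp\cap(\cF^-)^\perp=(\cF^++\cF^-)^\perp$.

(1) The subspace $\widetilde L$ is Lagrangian and $\fc$-stable. The frames are admissible, so $\fn^+\oplus\fn^-$ maps $\widetilde L$ into $(\cF^+)^\perp\oplus(\cF^-)^\perp\subseteq\widetilde L$. By Proposition~\ref{pp:even} and Lemma~\ref{lem:linear}, $\fl_{\mathcal D}$ is a Lagrangian subalgebra complementary to the diagonal. Now apply Proposition~\ref{pp:op}.

(2) Let $\fl=\fl_R$ correspond to a factorizable super $r$-matrix. After a conjugation, $\fl_\ev=\kappa(\fl(\tau,\ft))$ by Proposition~\ref{pp:even}. Let $U^\pm$ be the two projections of $\fl_\od$.

Since $\fl_\od$ is Lagrangian, $(U^\pm)^\perp$ is its intersection with the side $\pm$. Thus $U^\pm$ is coisotropic. It is stable under the projection of $\fl_\ev$, which contains $\fk^\pm\ltimes\fn^\pm$ and lies in $\fp^\pm$. From $[\fl_\od,\fl_\od]\subseteq\fl_\ev$ we get $[U^\pm,U^\pm]\subseteq\fp^\pm$. So $U^\pm$ is admissible.

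By Theorem~\ref{thm:frame}, $U^\pm$ lies in a frame $\cF^\pm$ that is stable under the projection of $\kappa(\ft)$. Then $\cF^+\oplus\cF^-$ is $\fc$-stable and contains $\fl_\od$. Taking orthogonals, $\fl_\od$ contains $(\cF^+)^\perp\oplus(\cF^-)^\perp$. Hence $\fl_\od=\widetilde L$ for a $\fc$-stable Lagrangian $L\subseteq M$. The datum is transversal because $\fl$ is complementary to the diagonal.

(3) The super $r$-matrices are conjugate exactly when $\fl_{\mathcal D}$ and $\fl_{\mathcal D'}$ are. The statement follows by applying Proposition~\ref{pp:even} to the even parts.
\end{proof}

No equation remains to be solved for $L$. The $\fc$-module $M$ is semisimple. It is given by Proposition~\ref{pp:frame}, or in the exceptional case by the roots in $\Sigma\cap-\Sigma$. Write $M=\bigoplus_S S\otimes N_S$, where $S$ runs over the simple $\fc$-modules and $N_S$ is the multiplicity space.

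\begin{prop}\label{pp:grass}
The $\fc$-stable Lagrangian subspaces of $M$ are the sums $\bigoplus_S S\otimes L_S$ obtained from the following independent choices:
\begin{enumerate}
\item for each pair $S\not\cong S^*$, any subspace $L_S\subseteq N_S$, with $L_{S^*}$ its annihilator;
\item for each orthogonal $S$, a Lagrangian subspace of the symplectic space $N_S$;
\item for each symplectic $S$, a Lagrangian subspace of the orthogonal space $N_S$.
\end{enumerate}
\end{prop}

\begin{proof}
Every submodule has the form $\bigoplus_S S\otimes L_S$. By Schur's lemma, the symplectic form pairs $S\otimes N_S$ only with $S^*\otimes N_{S^*}$. There it is the product of the invariant pairing of $S$ with $S^*$ and a perfect pairing of the multiplicity spaces. The three cases follow.
\end{proof}

\begin{remark}
The subspace $M_\Delta$ is Lagrangian, so the second condition in Eq.~\eqref{eq:trans} is the non-vanishing of one determinant on the Grassmannians of Proposition~\ref{pp:grass}.

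The parameter $\ft$ enters the odd data only through coincidences of weights. For a factor with an exterior structure, $\fc$-stability means that the center of $\fc$ acts by the same weight on all block components of $E$. For a plain factor, $\fc$-stability is automatic. Each coincidence of weights on $\ft$ is an affine linear condition on the restriction of $R$ to $\fh$.
\end{remark}

We illustrate the theorem in the case studied in~\cite{Ju,Ka2}.

\begin{exam}
Let $\G=\Sl(2|1)$, with odd roots $\pm\beta_1,\pm\beta_2$ and positive even root $\beta_1-\beta_2$. The map $\tau$ is empty. Let $h_i\in\fh$ correspond to $\beta_i$ under the form. Since $h_1,h_2$ are isotropic, the choice of $\ft$ amounts to
\[
Rh_1=c\,h_1,\qquad Rh_2=(1-c)\,h_2,\qquad c\in\C .
\]
Write $\beta_i^\pm$ for the root $\beta_i$ on the side $\pm$. In a suitable basis of $\ft$,
\[
\beta_1^+=(0,1-c),\qquad\beta_1^-=(0,-c),\qquad\beta_2^+=(c,0),\qquad\beta_2^-=(c-1,0).
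\]
There are no exterior structures. Each side has two maximal frames $\cF_1^\pm,\cF_2^\pm$, and $M(\cF_i^\pm)$ is spanned by root vectors $e_i,f_i$ of weights $\beta_i,-\beta_i$. Theorem~\ref{thm:main} gives the following solutions.
\begin{enumerate}
\item For every $c$, there are three solutions with $\widetilde L$ spanned by root vectors. They correspond to the three Borel subalgebras with the given even part. For $c\notin\{0,\frac12,1\}$ there are no others.
\item For $c=\frac12$ and $i=1,2$, the frames $(\cF_i^+,\cF_i^-)$ also admit the subspaces $L$ spanned by $(e_i,zf_i)$ and $(zf_i,-e_i)$, with $z\neq0$. This gives two more conjugacy classes.
\item For $c=1$, the weights $\beta_1^+$ and $\beta_2^-$ vanish. The frames $(\cF_1^+,\cF_2^-)$ admit every Lagrangian complement of $M_\Delta$, giving an affine space of dimension three. Each pair $(\cF_i^+,\cF_i^-)$ gives one further affine line. The case $c=0$ is analogous, with the indices $1,2$ exchanged.
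\end{enumerate}
\end{exam}

\subsection{Super $r$-matrices from Lagrangian subalgebras}
To see that exterior structures are needed, we use the following source of solutions.

\begin{prop}\label{pp:proj}
Let $\G\neq\psl(2|2)$. Every Lagrangian subalgebra $\fq$ of $\G$ is the image of the operator form of a factorizable super $r$-matrix.
\end{prop}

\begin{proof}
By~\cite{De}, the Lagrangian subalgebra $\fq_\ev$ contains the nilradical of a parabolic subalgebra of $\G_\ev$. It also contains the graph of an isomorphism between two complementary ideals in the derived algebra of a Levi subalgebra. Hence, after a conjugation, $\fq_\ev+\fb=\G_\ev$, where $\fb=\fh\oplus\mathfrak u$ is the negative Borel subalgebra. Taking orthogonals gives $\fq_\ev\cap\mathfrak u=0$. The image of $\fq_\ev\cap\fb$ in $\fh$ is Lagrangian. Let $\fh'$ be a Lagrangian complement of it in $\fh$.

Order the weights by a generic dominant cocharacter of $H$. Let $\fq_\infty$ be spanned by the highest components of the elements of $\fq$. It is a limit of conjugates of $\fq$, so it is a Lagrangian subalgebra. It contains all positive even root vectors, because $\fq_\ev+\fb=\G_\ev$.

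The odd root spaces are one-dimensional. So the odd part of $\fq_\infty$ is spanned by the root vectors of a set $\Sigma$ that contains exactly one of any two opposite odd roots. The span $K$ of the root vectors of $-\Sigma$ is then a $\fb$-stable Lagrangian subspace of $\G_\od$. Comparing highest components gives $K\cap\fq_\od=0$.

By Lemma~\ref{lem:linear}, $\fq'=\fh'\oplus\mathfrak u\oplus K$ is a Lagrangian subalgebra complementary to $\fq$. The projection $R$ onto $\fq$ along $\fq'$ has $\fl_R=\fq\oplus\fq'$, and Proposition~\ref{pp:op} applies.
\end{proof}

The queer and periplectic subalgebras of $\Gl(n|n)$, which occur in~\cite{Ol,LSh}, are Lagrangian. They are defined by isomorphisms $V\cong sV$ and $V\cong sV^*$. For them, $\tau$ matches the two components of the even Dynkin diagram, and $\cF^+=\G_\od$ consists of one plain factor. We end with examples of a different kind. The representations used are classical; see~\cite{Kac}.

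\begin{exam}\label{ex:cartan}
Let $W(n)$ be the Lie superalgebra of derivations of the Grassmann algebra $\Lambda(n)$. It has dimension $n2^n$. For $n\geq3$, every even invariant form on it is zero: the component of degree $n-1$ is orthogonal to everything, and $W(n)$ is simple. Consider the following subalgebras $\fq\subset\G$.
\begin{enumerate}
\item The action on $\Lambda(3)/\C$ embeds $W(3)$ in $\Sl(3|4)$. The dimensions are $24$ and $48$.
\item The action on half-densities preserves the Berezin pairing and embeds $W(4)$ in $\osp(8|8)$. The dimensions are $64$ and $128$.
\item For $p,q\geq1$, the action on $\C^{p|q}\otimes\Lambda(\xi)$ embeds
\[
\big(\Sl(p|q)\otimes\Lambda(\xi)\big)\oplus\C\,\partial_\xi\oplus\C\big(\xi\partial_\xi-\tfrac12\big)
\]
in $\Gl(p+q|p+q)$. The dimensions are $2(p+q)^2$ and $4(p+q)^2$. The image is isotropic, by multiplicativity of the supertrace.
\end{enumerate}
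Each $\fq$ is Lagrangian, so Proposition~\ref{pp:proj} gives a factorizable super $r$-matrix whose operator form has image $\fq$.

Suppose that, in a datum for this solution, all factors of $\cF^+$ were plain. Since $\fq$ acts irreducibly on $V$, the flag~\eqref{eq:flag} would be trivial. Then $\fp^+=\G_\ev$, and $\fq_\ev$ would be reductive by Eq.~\eqref{eq:l0}. This is false in all three cases. So these solutions cannot be obtained without exterior structures.
\end{exam}

\end{document}
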